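\documentclass[english]{smfart}
\usepackage[francais,english]{babel}
\usepackage{smfthm}
\usepackage{euscript}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\A}{{\mathbb{A}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Div}{{\mathrm{Div}^0}}
\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\dg}{{\mathbf{a}}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\scr}[1]{\EuScript{#1}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[square roots via closed geodesics]{Square roots of central
  $L$-values on the eigencurve via closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle
\tableofcontents

\section{Introduction}

Under suitable local conditions, the ratio of the central values of
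two quadratic twists of a modular form is essentially a square.  One
may then ask whether the square roots can be chosen to vary
analytically as the form moves in a $p$-adic family.  Hida \cite{hida}
showed that they can in ordinary families, and Ramsey \cite{ramsey}
extended this to the eigencurve.  We give a short proof of Ramsey's
theorem that makes no use of modular forms of half-integral weight.

Fix an odd prime $p$, a positive integer $N$ prime to $p$, and an
isomorphism $\C\cong\C_p$, which we use without comment.  Consider the
reduced cuspidal eigencurve of tame level $N$ (\cite{colmaz},
\cite{buzzard}) formed with the diamond operators, the $T_\ell$ for
$\ell\nmid Np$, and $U_p$.  Let $D(N)_\psi$ be its part of tame
nebentypus $\psi$.  We need to know very little about this space: it
has pure dimension one, the eigenvalues $a_\ell$ and $a_p$ are analytic
functions on it, $a_p$ is a unit, and the weight map has discrete
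fibers.  Here a set is \emph{discrete} if it meets every affinoid in a
finite set.  On a curve, these are exactly the analytic sets that
contain no irreducible component (see \cite{conrad}).

Our method is to interpolate integrals along closed geodesics.  The
relation of such integrals to central values goes back to Shintani
\cite{shintani}, Kohnen \cite{kohnen} and Waldspurger \cite{wald85};
see also Popa \cite{popa}.  The idea of interpolating them by modular
symbols is due to Stevens \cite{stevens}.  It was developed for Hida
families by Bertolini--Darmon \cite{bd} and Casazza--de Vera-Piquero
\cite{cdvp}, and for Coleman families by Park \cite{park},
Greenberg--Seveso--Shahabi \cite{gss} and Makiyama \cite{makiyama}.
These papers are the closest to ours in method.  To our knowledge,
they do not yield Ramsey's theorem, which concerns entire components
of the eigencurve and allows any conductor at $p$.

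Since $p$ is odd, on each connected component of even weight the
weight character is the square of an analytic family $\kappa$ of
characters of $\Z_p^\times$.  We fix either of the two choices.  By a
\emph{classical point} $x$ we mean a point attached to a cuspidal
newform $f_0$ of even weight $k-1=2\lambda\geq2$.  At such a point
$\kappa(t)=t^\lambda\kappa'(t)$ with $\kappa'$ of finite order, and $x$
is \emph{non-critical} if $v_p(a_p(x))<2\lambda-1$.

Let $\chi_0$ be a character modulo $8N$ with $\chi_0^2=\psi$.  We work
over any finite extension of $\Q_p$ containing its values.  For a
square-free positive integer $n$, let $\chi_n$ be the character of
$\Q(\sqrt n)$ and put
$$L_n(x)=L(f_0\otimes\chi_0^{-1}\kappa'^{-1}\chi_n,\lambda).$$
We say that $L_n$ \emph{vanishes generically} on an irreducible
component if the classical points of that component with $L_n(x)\neq0$
form a discrete set.  We call $x$ \emph{exceptional} if
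$\theta(p)a_p(x)=p^{\lambda-1}$, where $\theta$ is the primitive
character attached to $\chi_0^{-1}\kappa'^{-1}\chi_n$.

\begin{theo}\label{main}
  Let $m$ and $n$ be square-free positive integers such that $m/n$ is
  a square in $\Q_\ell$ for every $\ell\mid 2Np$.  Let $X$ be the
  union of the irreducible components of $D(N)_\psi$ of even weight on
  which $L_n$ does not vanish generically.  There is a meromorphic
  function $\Phi_{m,n}$ on $X$ that is regular and satisfies
  $$\Phi_{m,n}(x)^2=\frac{L_m(x)}{L_n(x)}\,
  \chi_0(m/n)\,\kappa(m/n)\,(m/n)^{-1/2}$$
  at every non-critical classical point $x$ that is not exceptional
  and has $L_n(x)\neq0$.  The non-critical classical points so
  excluded form a discrete set.
\end{theo}

\begin{rema}\
  \begin{enumerate}
  \item In \cite{ramsey} the tame level is square-free, and the square
    root of $\psi$ is chosen in terms of $n$.  Neither restriction is
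    needed here, and singular points of $X$ need not be excluded.
  \item Ramsey fixes a square root $\chi$ of $\psi$ and puts
    $\chi_0=\chi\cdot(-1/\cdot)^\lambda$.  His points carry forms of
    half-integral weight and nebentypus $\chi\kappa'$, so
    $\chi\kappa'$ is even, that is, $(-1)^\lambda=\chi(-1)\kappa(-1)$.
    At such points $\chi_0$ is the same throughout a connected
    component, and $\chi_0(m/n)=\chi(m/n)$ since $m/n\equiv1\pmod 8$.
    So Theorem \ref{main}, applied on each connected component, gives
    his formula for every $\chi$.

    Nothing is lost at the points where $\chi\kappa'$ is odd.  As in
    \cite{ramsey}, let $N$ be odd and square-free, and take $\chi$
    with $\chi\chi_n$ ramified at all primes dividing $N$.  At a
    non-exceptional point, the root number of $f_0\otimes\theta$ at
    each prime $\ell$ is then $\theta_\ell(-1)$, so the sign of the
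    functional equation is $(-1)^\lambda\theta(-1)=\chi\kappa'(-1)$.
    The same holds with $m$ in place of $n$.  Thus for $\chi\kappa'$
    odd both $L$-values vanish, and there is no ratio to interpolate.
  \end{enumerate}
\end{rema}

In \cite{ramsey}, $\Phi_{m,n}$ is the ratio of two Fourier coefficients
in half-integral weight.  That construction requires a second
eigencurve \cite{hieigencurve} and an overconvergent Shimura lifting
\cite{rigidshimura}.  It also requires a case-by-case study of the
local functions of \cite{wald81}, because the eigenspaces are not
lines and a coefficient can vanish on a whole component for local
reasons.

We start instead from the identity $L_m/L_n=L_mL_n/L_n^2$.  By Hecke,
$L_n$ is an integral along vertical geodesics.  By Waldspurger,
$L_mL_n$ is the square of an integral along the closed geodesics of
$\Q(\sqrt{mn})$.  The hypothesis on $m/n$ says that the primes dividing
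$2Np$ split in this field, so the two formulas have the same local
factors at these primes, whatever the local representations are
(Section \ref{sec:wald}).  Both integrals are finite sums of modular
symbols (Section \ref{sec:periods}), and these symbols form a finite
module of generic rank one (Sections \ref{sec:module} and
\ref{sec:fibers}).  It remains to divide one element of this module by
another (Section \ref{sec:root}), an idea that we take from
\cite{ramsey}.  The substantial results we quote are the
Eichler--Shimura isomorphism and Waldspurger's period formula, neither
of which involves $p$-adic variation.

\section{The module $H$ of modular symbols}\label{sec:module}

We may assume that $m\neq n$.  Indeed, we can take $\Phi_{n,n}=1$, the
last assertion of Theorem \ref{main} does not involve $m$, and every $n$
admits some $m\ne n$.  Then $\Delta=mn/\gcd(m,n)^2\equiv1\pmod 8$ is
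the discriminant of a real quadratic field $K$.  Let $S$ be the set of
primes that divide $2Npn$ and split in $K$.  It contains every prime
dividing $2Np$.  Let $n'$ be the product of the prime factors of $n$
outside $S$, and factor
$$\chi_0^{-1}\chi_n=\xi\mu\eta .$$
Here $\eta$ is the Jacobi symbol $(\cdot/n')$, $\mu$ is a character
modulo $p$ with $\mu^2=1$, and $\xi$ is a character modulo an integer
$M_0$ whose set of prime factors is $S\setminus\{p\}$.  Put $M=NM_0^2$
and define, on $X$,
$$\nu(t)=\kappa(t)\mu(t)t^{-1},\qquad
b_\ell=\begin{cases}\xi(\ell)a_\ell&\ell\nmid M\\
0&\ell\mid M.\end{cases}$$

Let $G=\mathrm{PGL}_2$, acting by M\"obius transformations, and write
$g'(z)$ for the derivative of $z\mapsto gz$.  Let $U\subseteq
G(\widehat\Z)$ consist of the elements that are upper triangular
modulo $Mp$, so that $G(\A_f)=G(\Q)U$.  Put $\Gamma=G(\Q)\cap U$.  For
$r\geq1$, let $\Gamma^{(r)}\subseteq\Gamma$ be the subgroup that is
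upper triangular modulo $p^r$.  It is generated by $\Gamma_0(Mp^r)$ and
$z\mapsto-z$.  Let $\Div$ be the group of divisors of degree zero on
$\mathbb{P}^1(\Q)$.  By Manin's continued fraction argument, it is
finitely generated over $\Z[\Gamma^{(r)}]$.

Let $A$ be the algebra of an affinoid open of $X$, or the residue field
of a point.  Let $\scr{L}_A$ be the module of locally analytic
functions $h:\Z_p\to A$, meaning that for some $s$ all the functions
$h(p^sz+j)$, $j\in\Z$, lie in the Tate algebra $A\ip{z}$.  The
character $\nu$ is locally analytic, and $U$ acts on $\scr{L}_A$ on the
right by
$$(h|u)(z)=\eta(\det u)\,\nu(u_p'(z))^{-1}\,h(u_pz).$$

\begin{defi}
  Let $H_A$ be the quotient of the $A$-module $\Div\otimes_\Z\scr{L}_A$
  by the following relations, in which $[\delta,h]$ is the class of
  $\delta\otimes h$.  For $\gamma\in\Gamma$,
  \begin{equation}\label{inv}
    [\gamma\delta,h]=[\delta,h|\gamma].
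  \end{equation}
  For every prime $\ell$,
  \begin{equation}\label{hecke}
    b_\ell[\delta,h]=\sum_{j=0}^{\ell-1}
    \Big[\frac{\delta-j}{\ell},\,h(\ell z+j)\Big]
    +\nu(\ell)^2\,[\ell\delta,\,h(z/\ell)],
  \end{equation}
  where the last term is omitted if $\ell\in S$.  Here
  $(\delta-j)/\ell$ and $\ell\delta$ are the images of $\delta$ under
  $z\mapsto(z-j)/\ell$ and $z\mapsto\ell z$.
\end{defi}

When $A$ is the residue field of a point $x$ we write $H_x$.  Since
tensor products are right exact, $H_x$ is the fiber of $H_A$ at $x$ for
every affinoid open $\Sp(A)$ containing $x$.  The next lemma is the
usual Riesz argument for a compact operator.

\begin{lemm}\label{finite}
  The $A$-module $H_A$ is finitely generated.
\end{lemm}
\begin{proof}
  Choose $r$ with $\nu(1+p^rz)\in A\ip{z}$, so that $\Gamma^{(r)}$ acts
  on $A\ip{z}$ by bounded operators.  Choose generators
  $\delta_1,\dots,\delta_d$ of $\Div$ over $\Z[\Gamma^{(r)}]$, and
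  define
  $$\pr:A\ip{z}^d\longrightarrow H_A,\qquad
  (h_i)\longmapsto\textstyle\sum_i[\delta_i,h_i].$$
  By (\ref{inv}), the image contains $[\delta,h]$ for all $\delta$ and
  all $h\in A\ip{z}$.  As $b_p$ is a unit, repeated use of
  (\ref{hecke}) at $p$ shows that $\pr$ is surjective.  The same two
  relations give $\pr=\pr\circ Q$, where $Q$ is a matrix whose entries
  are $\Z$-linear combinations of operators
  $$h\longmapsto b_p^{-1}\,h(pz+j)|\gamma,\qquad\gamma\in\Gamma^{(r)}.$$
  The coefficient of $z^i$ in $h(pz+j)$ has norm at most $|p|^i\|h\|$.
  Splitting $h(pz+j)$ into its terms of degree at most $w$ and the
  rest, we obtain $Q=Q_0+Q_1$, where $Q_0$ takes values in a finitely
  generated module and $\|Q_1\|<1$ for large $w$.  Then $1-Q_1$ is
  invertible, so $\pr\circ Q_0=\pr\circ(1-Q_1)$ is surjective.
\end{proof}

\section{The fibers of $H$ at classical points}\label{sec:fibers}

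Let $\scr{P}$ be the space of polynomials of degree at most
$2\lambda-2$, with the action $(q\|g)(z)=g'(z)^{1-\lambda}q(gz)$ of $G$.
A \emph{modular symbol} of weight $2\lambda$ is a bilinear map
$\sigma:\Div\times\scr{P}\to\C$ with
$\sigma(\gamma\delta,q)=\sigma(\delta,q\|\gamma)$ for all $\gamma$ in a
congruence subgroup of $\mathrm{SL}_2(\Z)$, its level.  A cusp form on
$\C\setminus\R$ is a pair of cusp forms, one on each half-plane.  For
$\delta\in\Div$, the symbol $\int_\delta$ denotes the sum of the
integrals along geodesic chains with boundary $\delta$ in the two
half-planes.  For the following theorem see \cite[Chapter 8]{shimura}
and \cite{ashstevens}.

\begin{theo}[Eichler--Shimura]\label{es}
  The map sending $F$ to $(\delta,q)\mapsto\int_\delta Fq\,dz$ is a
  Hecke-equivariant injection from cusp forms of weight $2\lambda$ on
  $\C\setminus\R$ to modular symbols of the same weight and level.
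  Only Eisenstein systems of eigenvalues occur in its cokernel.
\end{theo}

We also use this in its adelic form.  There the level is a compact open
subgroup $U'$ of $G(\A_f)$, forms and symbols have a further variable
$g\in G(\A_f)/U'$, and the invariance conditions read, for $\gamma\in
G(\Q)$,
$$F(\gamma z,\gamma g)\gamma'(z)^\lambda=F(z,g),\qquad
\sigma(\gamma g,\gamma\delta,q)=\sigma(g,\delta,q\|\gamma).$$

Let $x\in X$ be a non-critical classical point.  We regard its residue
field as a subfield of $\C_p$ and evaluate all functions on $X$ at $x$.
Thus $\nu(t)=t^{\lambda-1}e(t)$, where $e=\kappa'\mu$.  We extend $e$
to $\Z_p$ by zero.  Let $\sum a_j\exp(2\pi\ii jz)$ be the
$p$-stabilization of $f_0$ with $U_p$-eigenvalue $a_p$.  Choose $r\geq1$
such that this form has level $Np^r$ and $e$ is defined modulo $p^r$.
Its twist
$$f(z)=\sum_{j\geq1}\xi(j)a_j\exp(2\pi\ii jz)$$
has level $Mp^r$, nebentypus $e^2$, and eigenvalue $b_\ell$ at
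\emph{every} prime $\ell$.  Extend $f$ to $\C\setminus\R$ by
$f(-z)=-\eta(-1)\nu(-1)f(z)$.  By a change of variables,
$$\sigma(\delta,q)=\int_\delta fq\,dz\qquad(q\in\scr{P})$$
satisfies (\ref{inv}) for $\gamma\in\Gamma^{(r)}$ and (\ref{hecke}) for
all $\ell$.  Finally, put
$$f_e(z)=(pb_p)^{-r}\sum_{j\bmod p^r}e(j)\,f\Big(\frac{z-j}{p^r}\Big).$$

The next result is a form of Stevens's control theorem \cite{ps}, and
the sums in its proof are those of Amice--V\'elu and Vi\v{s}ik (see
\cite{mtt}).  We include the proof because we need arbitrary
nebentypus at $p$.

\begin{prop}\label{fiber}
  The space $H_x$ is one-dimensional, and there is a nonzero linear
  map $I:H_x\to\C_p$ such that $I[\delta,eq]=\int_\delta f_e\,q\,dz$
  for all $q\in\scr{P}$.
\end{prop}
\begin{proof}
  The group $\Gamma^{(r)}$ preserves $\scr{P}$ and the Gauss norm, and
  $|p^{2\lambda-1}/b_p|<1$.  We may therefore take $w=2\lambda-2$ in
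  the proof of Lemma \ref{finite}, so $H_x$ is spanned by the
  $[\delta,q]$ with $q\in\scr{P}$.  On these elements, a linear map
  $H_x\to\C_p$ is a modular symbol with the level, nebentypus and
  eigenvalues of $f$.  By Theorem \ref{es} it comes from a cusp form.
  This form is a multiple of $f$ on the upper half-plane, since all
  its Hecke eigenvalues are prescribed, and (\ref{inv}) for $z\mapsto
  -z$ determines it on the lower one.  Hence $\dim H_x\leq1$.

  We now extend $\sigma$ to $H_x$.  Since $\Div$ is finitely generated
  over $\Z[\Gamma^{(r)}]$, we have the $p$-adic bound
  $|\sigma(\delta,q)|=O(\|q\|)$, uniformly in $\delta$.  Let $h$ be
  locally analytic.  For large $s$, put $\beta_j(z)=p^sz+j$.  By
  Taylor expansion there are $q_j\in\scr{P}$ with
  $\|h\circ\beta_j-q_j\|=O(|p|^{s(2\lambda-1)})$, uniformly in $j$.
  Form the sum
  $$I_s(\delta,h)=b_p^{-s}\sum_{j\bmod p^s}
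  \sigma(\beta_j^{-1}\delta,q_j).$$
  Another choice of the representatives $j$ or of the $q_j$ changes
  this by $O(|p^{2\lambda-1}/b_p|^s)$, which tends to zero.  By
  (\ref{hecke}) at $p$ for $\sigma$, the sum $I_s$ is itself a possible
  choice of $I_{s+1}$.  So $I=\lim I_s$ exists and is independent of
  all choices.

  Let $\gamma\in\Gamma$.  Then $\gamma\beta_j=\beta_{j'}\gamma_j$,
  where $j'\equiv\gamma j\pmod{p^s}$, and $\gamma_j\in\Gamma^{(s)}$ has
  the same determinant as $\gamma$.  For $s\geq r$ we get
  $$(h|\gamma)\circ\beta_j=(h\circ\beta_{j'})|\gamma_j,\qquad
  \sigma(\beta_{j'}^{-1}\gamma\delta,q_{j'})
  =\sigma(\beta_j^{-1}\delta,q_{j'}|\gamma_j).$$
  Thus $I_s(\gamma\delta,h)$ is a choice of $I_s(\delta,h|\gamma)$, and
  $I$ satisfies (\ref{inv}).

  Next, apply (\ref{hecke}) for $\sigma$ to each term of $b_\ell
  I_s(\delta,h)$.  The result is a choice of $I_s$ for the right side
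  of (\ref{hecke}).  Indeed, for $0\leq i<\ell$ and $0\leq j<p^s$, both
  $p^si+j$ and $\ell j+i$ run through the residues modulo $\ell p^s$,
  and if $\ell\neq p$ then $\ell j$ runs through those modulo $p^s$.
  So $I$ is defined on $H_x$.

  If $h=q$ or $h=eq$ with $q\in\scr{P}$, we may take
  $q_j=h\circ\beta_j$ for all $s\geq r$, and then $I=I_r$.  This gives
  $I[\delta,q]=\sigma(\delta,q)$, so that $I\neq0$, and
  $I[\delta,eq]=\int_\delta f_e\,q\,dz$.
\end{proof}

\section{A formula of Waldspurger}\label{sec:wald}

Let $T_1\subseteq G$ be the torus of matrices $\dg(y)=\mat y001$.  Let
$T_2=K^\times/\Q^\times$, embedded in $G$ by
$\sqrt\Delta\mapsto\mat0\Delta10$.  On both tori we use the measure
$dy/|y|$ on $T_i(\R)\cong\R^\times$, and at each prime the measure that
gives the image of the units volume one.

Let $\Pi$ be a cuspidal automorphic representation of $G(\A)$.  Each
$\varphi\in\Pi$ has a Whittaker expansion
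$\varphi(g)=\sum_{y\in\Q^\times}W(\dg(y)g)$ for the standard character
of $\A/\Q$.  The local Whittaker models carry the invariant bilinear
pairings
$$\ip{W_v,W_v'}=\int_{\Q_v^\times}W_v(\dg(y))\,W_v'(\dg(-y))\,d^\times y .$$
The integrals $\int W_v(\dg(y))\,d^\times y$ converge absolutely, as
$\Pi_v$ is unitary and generic.  We write $L^\Sigma(\Pi)$ for the
central value of the $L$-function with the factors at $\infty$ and at
the places in $\Sigma$ removed.

\begin{theo}[Waldspurger]\label{wald}
  Suppose that $W=\prod W_v$.  Let $\Sigma$ be a finite set of places,
  containing $\infty$ and the primes dividing $2\Delta$, outside which
  $W_v$ is spherical with $W_v(1)=1$.  Then
  $$\Big(\int_{T_2(\Q)\backslash T_2(\A)}\varphi(t)\,dt\Big)^2=
  \sqrt\Delta\;L^\Sigma(\Pi)\,L^\Sigma(\Pi\otimes\chi_\Delta)
  \prod_{v\in\Sigma}J_v,$$
  where
  $$J_v=\frac{L_v(1,\chi_\Delta)}{\zeta_v(1)}
  \int_{T_2(\Q_v)}\ip{\Pi_v(t)W_v,W_v}\,dt .$$
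\end{theo}

This is the formula of \cite{wald85}, normalized as in \cite[Theorem
1.4]{yzz} and \cite[(2.1)]{cst}.  We have expressed the Petersson
pairing by the local pairings above \cite[Proposition 2.1]{cst}, which
cancels the adjoint $L$-value.  These references use the measure of
total volume $2L(1,\chi_\Delta)$.  By the class number formula, ours is
$\sqrt\Delta$ times that one.

Define $g_1,g_2\in G(\A)$ as follows, all other components being $1$:
\begin{align*}
  g_{1,\ell}&=\mat1{1/\ell}01&&\text{for }\ell\mid n',\\
  g_{2,\ell}&=\dg(\ell)&&\text{for }\ell\mid\gcd(m,n'),\\
  g_{2,v}&=\mat{\sqrt\Delta}{-\sqrt\Delta}11&&\text{for }v\in S\cup\{\infty\}.
\end{align*}
At $\infty$ we take $\sqrt\Delta>0$, and at $p$ we take its image under
$\C\cong\C_p$.  Thus $g_{i,p}=g_{i,\infty}$ under this isomorphism, and
$g_{i,v}^{-1}T_ig_{i,v}=T_1$ for $v\in S\cup\{\infty\}$.  Put
$$P_i(\varphi)=\int_{T_i(\Q)\backslash T_i(\A)}\varphi(tg_i)\,dt
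\qquad(i=1,2).$$

From now on, $\Pi$ is the representation attached to
$f_0\otimes\chi_0^{-1}\kappa'^{-1}\chi_n$ at a classical point.  For
$\ell\notin S$, its component $\Pi_\ell$ is the twist of an unramified
representation of $G(\Q_\ell)$ by the local component $\tau_\ell$ of
$\chi_n$.  The vectors on which $G(\Z_\ell)$ acts by $\eta\circ\det$
therefore form a line.  It is spanned by
$W_\ell=(\tau_\ell\circ\det)W^0_\ell$, where $W^0_\ell$ is spherical
and $W_\ell^0(1)=1$.

\begin{prop}\label{periods}
  Suppose that $G(\Z_\ell)$ acts on $\varphi\in\Pi$ by $\eta\circ\det$
  for all $\ell\notin S$.  Write $W=W_S\prod_{\ell\notin S}W_\ell$, and
  let $Z$ be the integral of $W_S(\dg(y))$ over
  $\R^\times\times\prod_{\ell\in S}\Q_\ell^\times$.  Then
  $$P_1(\varphi)^2=c_1Z^2L^S(\Pi)^2,\qquad
  P_2(\varphi)^2=c_2Z^2L^S(\Pi)L^S(\Pi\otimes\chi_\Delta),$$
  where
  $$c_1=\eta(-1)\prod_{\ell\mid n'}\frac{\ell}{(\ell-1)^2},\qquad
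  c_2=\eta(-1)\sqrt\Delta\prod_{\ell\mid\gcd(m,n')}
  \frac{\ell}{(\ell+1)^2}.$$
\end{prop}
\begin{proof}
  The first period is Hecke's integral.  It unfolds to $ZL^S(\Pi)$
  times the local integrals at the primes $\ell\mid n'$.  Each of these
  is a quadratic Gauss sum modulo $\ell$ divided by $\ell-1$.  This
  gives the first formula.

  For the second, apply Theorem \ref{wald} to $\Pi(g_2)\varphi$, with
  $\Sigma$ consisting of $\infty$, $S$ and the primes dividing $mn$.
  (The cited formula is bilinear in two vectors, so $W_S$ need not be
  a pure tensor.)  The places in $S\cup\{\infty\}$ split in $K$, and
  together they contribute
  $$\iint W_S(\dg(yt))\,W_S(\dg(-y))\,d^\times y\,d^\times t=Z^2 .$$

  Now let $\ell\mid mn$ lie outside $S$, and put $\tau=\tau_\ell$.  If
  $g$ moves the standard vertex of the tree of $G(\Q_\ell)$ a distance
  $d$, then $\ip{\Pi_\ell(g)W_\ell,W_\ell}=\tau(-\det g)\,w_d$, where
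  $w_d$ is the corresponding matrix coefficient of $W_\ell^0$.  Let
  $\alpha$ be the eigenvalue on $W^0_\ell$ of the sum over neighboring
  vertices, so that $(\ell+1)w_1=\alpha w_0$ and $w_0+\ell w_2=\alpha
  w_1$.  The usual Rankin--Selberg sum gives
  $$w_0=\sum_{j\geq0}W_\ell^0(\dg(\ell^j))^2=
  \zeta_\ell(1)\,\frac{\ell(\ell+1)}{(\ell+1)^2-\alpha^2},$$
  and therefore
  $$w_0\pm w_1=\zeta_\ell(1)\,\frac{\ell}{\ell+1\mp\alpha},\qquad
  w_0-w_2=\zeta_\ell(1).$$

  If $\ell\mid\Delta$, then $T_2(\Q_\ell)$ is the union of two cosets of
  the units.  The units fix the standard vertex and have square
  determinant, while $\sqrt\Delta$ moves it a distance $1$ and has
  determinant $-\Delta$.  So
  $$J_\ell=\tau(-1)\,\frac{w_0+\tau(-\Delta)w_1}{\zeta_\ell(1)}
  =\tau(-1)\,\frac{\ell}{\ell+1-\tau(-\Delta)\alpha}.$$
  The last fraction is the Euler factor at $\ell$ of
  $L^S(\Pi)L^S(\Pi\otimes\chi_\Delta)$.  Indeed, exactly one of $\tau$
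  and $\tau\chi_{\Delta,\ell}$ is unramified, and they agree on the
  uniformizer $-\Delta$, which is a norm.

  Otherwise $\ell\mid\gcd(m,n')$, the prime $\ell$ is inert, and that
  Euler factor is $1$.  The group $T_2(\Q_\ell)$ permutes the $\ell+1$
  neighbors of the standard vertex transitively.  The character
  $\tau\circ\det$ is nontrivial on this group and trivial on the
  stabilizer of a neighbor.  So
  $$J_\ell=\tau(-1)\,\frac{\ell}{\ell+1}\cdot
  \frac{w_0-w_2}{(\ell+1)\zeta_\ell(1)}
  =\tau(-1)\,\frac{\ell}{(\ell+1)^2}.$$
  The product of the signs $\tau_\ell(-1)$ is $\eta(-1)$, and the second
  formula follows.
\end{proof}

\section{Interpolation of the periods}\label{sec:periods}

We first write each period as a finite sum.  Let $V_i$ be the compact
open group of those $t\in T_i(\A_f)$ for which $g_{i,f}^{-1}tg_{i,f}$
lies in $U$ and in the kernel of $\eta\circ\det$.  Let $R_i$ be a set of
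representatives for the finite group $T_i(\Q)\backslash T_i(\A_f)/V_i$.
Let $Y_i$ be the group of $y>0$ such that
$g_{i,\infty}\dg(y)g_{i,\infty}^{-1}\in T_i(\Q)\cap V_i$.  There is a
constant $r_i\in\Q^\times$ such that
\begin{equation}\label{finitesum}
  P_i(\varphi)=r_i\sum_{t\in R_i}\int_{\R^\times/Y_i}
  \varphi(g_{i,\infty}\dg(y),\,tg_{i,f})\,d^\times y
\end{equation}
whenever $t\mapsto\varphi(tg_i)$ is invariant under $V_i$.  The group
$Y_1$ is trivial, and by the unit theorem $Y_2$ is infinite cyclic.  Let
$\gamma_0\in T_2(\Q)$ correspond to its generator greater than $1$, and
put
$$\delta_1=(\infty)-(0),\qquad\delta_2=(\gamma_0\infty)-(\infty).$$

The same sums make sense in $H_A$.  For $g=\gamma u$ with $\gamma\in
G(\Q)$ and $u\in U$, put $[g,\delta,h]=[\gamma^{-1}\delta,h|u^{-1}]$.
This is well defined by (\ref{inv}), and for all $g\in G(\A_f)$,
$\gamma\in G(\Q)$ and $u\in U$ it satisfies
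\begin{equation}\label{adelic}
  [\gamma gu,\gamma\delta,h]=[g,\delta,h|u^{-1}].
\end{equation}
Extend $\nu$ by zero to an element of $\scr{L}_A$, and define
$$C_i=r_i\sum_{t\in R_i}[tg_{i,f},\delta_i,\nu]\in H_A\qquad(i=1,2).$$
These elements are compatible with passage to fibers.

\begin{prop}\label{cycles}
  Let $x\in X$ be a non-critical classical point.  There is a vector
  $\varphi\in\Pi$ as in Proposition \ref{periods} such that
  \begin{enumerate}
  \item[(a)] $I(C_i)=P_i(\varphi)$ for $i=1,2$, and
  \item[(b)] $Z=0$ if and only if $x$ is exceptional.
  \end{enumerate}
\end{prop}
\begin{proof}
  For $g\in G(\A_f)$ and $q\in\scr{P}$, put
  $$\sigma_e(g,\delta,q)=I[g,\delta,e\cdot(q\|g_p)],$$
  extended $\C$-linearly in $q$.  By (\ref{adelic}) we have
  $\sigma_e(\gamma g,\gamma\delta,q)=\sigma_e(g,\delta,q\|\gamma)$ for
  $\gamma\in G(\Q)$.  If $u\in U$ and $u_p$ is diagonal modulo $p^r$,
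  then $(eq)|u=\eta(\det u)\,e\cdot(q\|u_p)$, and so
  \begin{equation}\label{level}
    \sigma_e(gu,\delta,q)=\eta(\det u)\,\sigma_e(g,\delta,q).
  \end{equation}
  Thus $\sigma_e$ is an adelic modular symbol.

  To find its eigenvalues, let $\ell\nmid Mpn'$.  Let $\beta$ run
  through the maps $z\mapsto\ell z+j$ for $0\leq j<\ell$ and $z\mapsto
  z/\ell$, and let $\beta_\ell\in G(\A_f)$ be $\beta$ placed at $\ell$.
  Since $\beta_\ell^{-1}\beta\in U$, we have
  $[\beta_\ell,\delta,h]=[\beta^{-1}\delta,h|\beta_\ell^{-1}\beta]$.
  Hence (\ref{hecke}) is the case $g=1$ of
  $$\sum_\beta[g\beta_\ell,\delta,h]=
  \eta(\ell)\nu(\ell)^{-1}b_\ell\,[g,\delta,h],$$
  and the general case follows because both sides obey (\ref{adelic}).
  The eigenvalue equals
  $(\chi_0^{-1}\kappa'^{-1}\chi_n)(\ell)\,a_\ell\,\ell^{1-\lambda}$,
  which is that of $\Pi$.  By Theorem \ref{es}, there is a cusp form
  $F$ with $\sigma_e(g,\delta,q)=\int_\delta F(z,g)q(z)\,dz$.  By strong
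  multiplicity one, the automorphic form
  $$\varphi(g_\infty,g)=F(g_\infty\ii,g)\,
  \big(\ii\,g_\infty'(\ii)\big)^\lambda$$
  lies in $\Pi$.  By (\ref{level}), both Proposition \ref{periods} and
  (\ref{finitesum}) apply to it.

  (a) Let $q_i=z^{\lambda-1}\|g_{i,p}^{-1}=
  z^{\lambda-1}\|g_{i,\infty}^{-1}$.  This polynomial is fixed by $T_i$,
  because $z^{\lambda-1}$ is fixed by $T_1$.  Since
  $\nu=ez^{\lambda-1}$, for $g=tg_{i,f}$ with $t\in R_i$ we get
  $$I[g,\delta_i,\nu]=\sigma_e(g,\delta_i,q_i)
  =\int_{\delta_i}F(z,g)q_i(z)\,dz .$$
  On the other hand, the substitution $z=g_{i,\infty}(\ii y)$ gives
  $$\varphi(g_{i,\infty}\dg(y),g)\,dy/y=F(z,g)q_i(z)\,dz.$$
  The two signs of $y$ in (\ref{finitesum}) give one path in each
  half-plane.  For $i=1$ each path runs from $0$ to $\infty$.  For
  $i=2$ each runs from a point $z_0$ to $\gamma_0z_0$, and we may move
  $z_0$ to $\infty$ because the differential is invariant under
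  $\gamma_0$.  So $I(C_i)$ agrees with (\ref{finitesum}) term by term.

  (b) By Proposition \ref{fiber} and the injectivity in Theorem
  \ref{es}, $F(z,1)=f_e(z)$.  Write $f_e=\sum_{y\in\Q}c(y)\exp(2\pi\ii
  yz)$ on the upper half-plane.  Comparing Fourier expansions, for an
  $S$-unit $y\in\Q^\times$ and a real $t>0$ we find
  $$\eta(y)\,W_S(\dg(y)\dg(t)_\infty)=c(y)\,(\ii t)^\lambda\exp(-2\pi yt).$$
  The group $\R^\times\times\prod_{\ell\in S}\Q_\ell^\times$ is the
  direct product of the $S$-units, $\R_{>0}$ and $\prod_{\ell\in
  S}\Z_\ell^\times$, and $W_S\circ\dg$ is invariant under the last
  factor by (\ref{level}).  As $\xi$ vanishes on $S\setminus\{p\}$, the
  only $S$-units with $c(y)\neq0$ are among the $p^s$ with $s\geq-r$.
  For these,
  $$c(p^s)=b_p^s\,\widehat e_s,\qquad
  \widehat e_s=p^{-r}\sum_{j\bmod p^r}e(j)\exp(-2\pi\ii jp^s).$$
  Integrating over $t$, we obtain
  $$Z=\Big(\frac{\ii}{2\pi}\Big)^\lambda(\lambda-1)!\,
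  \sum_{s\geq-r}\widehat e_s\,Y^s,\qquad Y=\eta(p)\,b_p\,p^{-\lambda}.$$
  If $e$ is a nontrivial character, exactly one $\widehat e_s$ is
  nonzero, so $Z\neq0$.  If $e$ is trivial, the sum is
  $$-\frac1{pY}+\frac{1-1/p}{1-Y}=\frac{1-(pY)^{-1}}{1-Y}.$$
  So $Z=0$ exactly when $e$ is trivial and
  $\eta(p)\xi(p)a_p=p^{\lambda-1}$.  Since
  $\chi_0^{-1}\kappa'^{-1}\chi_n=\xi\eta e^{-1}$, this says that $x$ is
  exceptional.
\end{proof}

\begin{coro}\label{ratio}
  At a non-critical classical point $x$, the element $C_1$ generates
  $H_x$ if and only if $x$ is not exceptional and $L_n(x)\neq0$.  In
  that case the scalar $C_2/C_1$ satisfies
  $$(C_2/C_1)^2=\rho^2\,(m/n)^{1/2}\,L_m(x)/L_n(x),$$
  where $\rho\in\Q^\times$ does not depend on $x$.
\end{coro}
\begin{proof}
  Combine Propositions \ref{fiber}, \ref{periods} and \ref{cycles}.
  The central Euler factors at the primes in $S$ are finite and
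  nonzero.  They are the same for $\Pi$ and $\Pi\otimes\chi_\Delta$,
  because these primes split in $K$.  Finally,
  $\sqrt\Delta\,\gcd(m,n')/n'=(m/n)^{1/2}$, so $c_2/c_1$ is
  $(m/n)^{1/2}$ times the square of a rational number.
\end{proof}

\section{Construction of the square root}\label{sec:root}

\begin{proof}[Proof of Theorem \ref{main}]
  Let $X^\circ$ be the set of non-critical classical points of $X$ that
  are not exceptional and have $L_n(x)\neq0$.  A classical point that
  is critical or exceptional has $v_p(a_p)\geq\lambda-1$, and such
  points form a discrete set.  Indeed, on an affinoid $v_p(a_p)$ is
  bounded, which bounds $\lambda$, and $|\kappa(1+p)-1|$ is bounded
  away from $1$, which bounds the order of $\kappa'$.  This leaves
  finitely many weights, hence finitely many points.  By the definition
  of $X$, it follows that $X^\circ$ is Zariski-dense in every
  irreducible component of $X$.

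  Consider the sets
  $$\{x\in X : H_x\neq0\}\qquad\text{and}\qquad
  B=\{x\in X : C_1\text{ does not generate }H_x\}.$$
  On an affinoid open $\Sp(A)$ they are the supports of $H_A$ and
  $H_A/AC_1$, so they are analytic by Lemma \ref{finite}.  The first
  contains $X^\circ$ by Proposition \ref{fiber}, so it is all of $X$.
  The second does not meet $X^\circ$ by Corollary \ref{ratio}, so it is
  discrete.  The same corollary shows that $B$ contains every
  non-critical classical point outside $X^\circ$.  This proves the last
  assertion of the theorem.

  For $x\notin B$, the element $C_1$ is thus a basis of $H_x$, and we
  define $\Psi(x)$ by $C_2=\Psi(x)C_1$.  Let $\Sp(A)$ be an affinoid
  open.  The ring $A$ is reduced of pure dimension one, and $H_A/AC_1$
  has finite support.  By prime avoidance, this module is killed by a
  non-zerodivisor $a\in A$, which may be chosen not to vanish at any
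  given point outside $B$.  Write $aC_2=a'C_1$ with $a'\in A$.  Then
  $\Psi=a'/a$ wherever $a\neq0$.  As $X$ is reduced, these fractions
  are independent of the choices and agree on overlaps.  So $\Psi$ is a
  meromorphic function on $X$ that is regular outside $B$.

  The number $m/n$ is the square of a unit in $\Z_\ell$ for every
  $\ell\mid 2Np$.  Let $u\in\Z_p^\times$ be the image of the positive
  square root $(m/n)^{1/2}$, and choose an integer $c$ with $c^2\equiv
  m/n\pmod{8N}$.  By Corollary \ref{ratio}, the square of
  $$\Phi_{m,n}=\rho^{-1}\,\chi_0(c)\,\kappa(u)\,u^{-1}\,\Psi$$
  has the required value at every point of $X^\circ$.
\end{proof}

\end{document}
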